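# Logarithms of the Coupling in the Free Energy of Hot Scalar Electrodynamics through Order $e^8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless scalar electrodynamics is considered at high temperature, with $\lambda\sim e^2$. Using dimensional reduction, I obtain all terms in the free energy that contain a logarithm of the coupling, through order $e^8$. The new terms are of order $e^7\ln^2e$, $e^7\ln e$, $e^8\ln^2e$ and $e^8\ln e$. The last requires the dependence of the four-loop vacuum energy of the three-dimensional theory on two different masses, which is found in terms of polylogarithms. This calculation also gives the nonlogarithmic $e^6$ term up to a polynomial in the couplings. The highest powers of the logarithm are summed to all orders.

## 1 Introduction

The free energy of a hot relativistic plasma is not analytic in the couplings. Screening at the scale $eT$ produces odd powers of $e$, and the ratio of the scales $eT$ and $T$ produces logarithms. Effective field theory treats the two scales one at a time. Braaten and Nieto showed that its renormalization group gives logarithms at orders where the full calculation is out of reach [1].

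This program has gone furthest in pure scalar theory. There the pressure is known at order $g^6$ [2], and Andersen, Kyllingstad and Leganger have reached order $g^8\ln g$ [3]. I follow their strategy. In Yang–Mills theory the $g^6\ln g$ term came from a four-loop calculation with one mass [4], and the $g^6$ term has recently been completed [5,6].

Less is known for gauge theories with charged scalars. Andersen calculated the free energy of scalar electrodynamics (SQED) to order $e^4$ [7]. Gynther and Vepsäläinen reached order $g^5$ in the Standard Model [8]. Chala, Gil and López Miras have given the four-loop vacuum counterterm of the three-dimensional bosonic Standard Model [6], from which the logarithms at sixth order follow. The parameters of dimensionally reduced SQED were found at next-to-leading order in Refs. [9,10], and at the next order by Bernardo, Chala, Gil and Schicho [11]. To my knowledge, no term beyond $e^6\ln e$ has been calculated for SQED.

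In this paper I calculate all logarithmic terms at orders $e^7$ and $e^8$, for any ratio $\lambda/e^2$. The result is Eq. (27). The main new ingredient is the four-loop vacuum energy as a function of the ratio of the Debye mass to the scalar mass. I also rederive the three-loop scalar mass, and trace a numerical difference from Ref. [11] to a single sum-integral.

The series is not completed to order $e^8$. A cubic polynomial in $\lambda$ and $e^2$ remains undetermined at order $e^6$, as do the nonlogarithmic terms at orders $e^7$ and $e^8$. None of them affects the logarithms.

Section 2 sets up the effective theory, and Section 3 determines its coefficients. Section 4 contains the three-dimensional calculation and the free energy. Section 5 concludes. The integrals are collected in two appendices.

## 2 The Effective Theory and Its Power Counting

Apart from gauge fixing, the Lagrangian of SQED is

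$$\mathcal L=\tfrac14F_{\mu\nu}^2+|D_\mu\Phi|^2+\tfrac{\lambda}{6}(\Phi^\dagger\Phi)^2 .$$

I use Feynman gauge and $d=3-2\epsilon$ space dimensions. Masses are measured in units of $4\pi T$. The $\overline{\rm MS}$ couplings are taken at $\mu=4\pi e^{-\gamma_E}T$ and written as

$$a=\frac{e^2}{(4\pi)^2},\qquad u=\frac{\lambda}{6(4\pi)^2}.$$

Each sum-integral $\int_P$ includes a factor $(4\pi)^2$, and each three-dimensional integral $\int_p$ a factor $4\pi$.

The effective theory, electrostatic SQED (ESQED), has gauge coupling $e_E^2=4\pi g$ and Lagrangian

$$\begin{aligned}\mathcal L_E={}&\tfrac14F_{ij}^2+|D_i\phi|^2+M^2\phi^\dagger\phi+\tfrac12(\partial_i\rho)^2+\tfrac12m^2\rho^2\\&+4\pi\Big[\kappa(\phi^\dagger\phi)^2+h\,\phi^\dagger\phi\,\rho^2+\tfrac{w}{24}\rho^4\Big]+\delta\mathcal L .\end{aligned}$$

The free energy density is

$$\mathcal F=16\pi^2T^4F,\qquad F=f_E(\Lambda)+\sum_{l\ge1}f_l(\Lambda).\tag{1}$$

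Here $\Lambda$ is the $\overline{\rm MS}$ scale of ESQED, $f_E$ is the coefficient of the unit operator, and $f_l$ is the renormalized $l$-loop vacuum energy.

The leading masses and their ratio are

$$M_0^2=\frac a4+\frac u3,\qquad m_0^2=\frac a3,\qquad r=\frac{m_0}{M_0}.$$

Let $Z_1=\zeta'(-1)/\zeta(-1)$. I match at the scale $\Lambda_0$ given by $\ln\Lambda_0=-\frac12(1+\gamma_E+Z_1)$. At this scale all coefficients of ESQED, including $f_E$, are power series in $a$ and $u$. The large logarithm is

$$L=\ln\frac{2M_0}{\Lambda_0}=\tfrac12\Big[\ln\big(a+\tfrac43u\big)+1+\gamma_E+Z_1\Big].\tag{2}$$

I write $F=\sum F_{n,k}L^k$, where $F_{n,k}$ is of order $e^n$ at fixed $\lambda/e^2$.

We first show that $\delta\mathcal L$ can be dropped. Without it, an $l$-loop vacuum graph is at most of order $e^{l+2}$. The massless lines cause no infrared divergences, because the Ward identity makes the scalar loops vanish with the momentum of each attached photon.

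A subgraph with an odd number of loops has no overall logarithmic divergence, since the relevant integrand is odd under reversal of its loop momenta. An $l$-loop graph therefore gives at most $l/2$ logarithms.

An operator in $\delta\mathcal L$ with $p$ fields and $q$ derivatives has a coefficient of order $e^p$. Inserting it suppresses a graph by a further factor $e^{p+q-2}$. The reflection symmetries make $p+q$ even, so $p+q\ge6$. Hence $\delta\mathcal L$ contributes to $F_{n,k}$ only if $n-2k\ge6$.

Among the logarithmic terms with $n\le8$, this leaves only $F_{8,1}$. I use the basis in which redundant operators have been removed by field redefinitions [11,12]. The operators with $p+q=6$ then have at least four legs. At order $e^8$ they appear only in a figure-eight graph. This is a product of one-loop integrals and has no logarithm, so $F_{8,1}$ is unaffected too.

In this basis the bare $M^2$ is given by the pole of the static scalar propagator in strict perturbation theory, where integrands are expanded in the external momentum.

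## 3 The Coefficients of the Effective Theory

The one-loop sum-integrals $I_n$, the functions $b,\dot b,S,V,K$ and the constants $s,S',\Omega,X_i$ are defined in Appendix A. The one-loop scalar self-energy is

$$\Sigma_1(P)=\nu-2aP^2b(P),\qquad \nu=(4u+da)I_1 .$$

The bare couplings $a_B,u_B$ are fixed by the known beta functions [13],

$$\begin{aligned}\frac{da}{d\ln\mu^2}&=\tfrac13a^2+4a^3,\\ \frac{du}{d\ln\mu^2}&=10u^2-6au+3a^2-120u^3+56au^2+\tfrac{158}3a^2u-\tfrac{104}3a^3 .\end{aligned}$$

### 3.1 Coupling Constants

Before expansion in $\epsilon$, the one-loop matching of Refs. [9,10] reads

$$\begin{aligned}g&=a_B-\tfrac13a^2I_2,\qquad \kappa=u_B-(10u^2-6au+da^2)I_2,\\ h&=a_B+a\big[(3-d)(4u+a)-\tfrac13(4-d)a\big]I_2 .\end{aligned}\tag{3}$$

At $\epsilon=0$, and including the leading value of $w$, we have

$$g=a+g_3,\quad \kappa=u+2a^2,\quad h=a+h_2,\quad w=16a^2,\qquad h_2=\tfrac43a^2+8au.\tag{4}$$

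The two-loop term $g_3$ is also needed. Take a constant magnetic background, with covariant momenta obeying $[\pi_i,\pi_j]=iF_{ij}$. Put $G=\pi^{-2}$, $G'=(\pi+P)^{-2}$ and $v=2\pi+P$. The photon exchange graph is $-\frac a2\int_P{\rm Tr}[Gv_\mu G'v_\mu]/P^2$, and

$$2\,{\rm Tr}[Gv_\mu G'v_\mu]={\rm Tr}[\{G,G'\}v^2]+{\rm Tr}\big([v_\mu,G][v_\mu,G']\big).$$

Since $v^2=2\pi^2+2(\pi+P)^2-P^2$, the first term gives products of tadpoles. The background shifts a scalar tadpole by $-F_{ij}^2I_3/6$. Together with the other two-loop graphs, this term contributes $-\nu F_{ij}^2I_3/6$.

In the second term $[v_\mu,G]=-4iF_{\mu\nu}G\pi_\nu G$. Integrating by parts in both scalar momenta gives $-2aF_{ij}^2S'$. The coefficient of $F_{ij}^2/4$ is therefore

$$\frac1g=\frac1{a_B}+\frac13I_2-\frac23\nu I_3-8aS' .$$

The poles cancel, leaving

$$g_3=-\tfrac{19}3a^3+\tfrac19\zeta(3)\,a^2(3a+4u).\tag{5}$$

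### 3.2 Mass Parameters

Write $m^2(\Lambda_0)=m_0^2+\eta+\dots$ and $M^2(\Lambda_0)=M_0^2+\delta_2+\delta_3+\dots$. The two-loop terms are [9,10]

$$\eta=\tfrac79a^2+\tfrac43au,\qquad \delta_2=-\tfrac29a^2+\tfrac23au .\tag{6}$$

The rest of this subsection derives $\delta_3$, which enters only $F_{8,1}$.

At zero momentum the interaction term in the field equation of $\Phi$ is $\mathcal J=J+J_L$, where

$$J=(2u\,\Phi^\dagger\Phi+aA^2)\Phi,\qquad J_L=i\sqrt a\,(\partial\cdot A)\Phi .$$

The self-energy is $\Sigma(0)=4u\langle\Phi^\dagger\Phi\rangle+a\langle A^2\rangle-\langle\mathcal J\bar{\mathcal J}\rangle_{\rm 1PI}$.

Now let $G$ be the full scalar propagator and $\Delta$ the free one, and put $Y=\int_PG/P^2$. The Ward identity replaces an insertion of $\partial\cdot A(x)$ by minus a gauge variation with parameter $\Delta(\,\cdot-x)$. In particular, $\langle J_L(x)\Phi^\dagger(0)\rangle=a[\Delta(x)-I_1]G(x)$. Applying the identity to the two-current functions and subtracting their reducible parts gives

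$$\begin{aligned}\langle J_L\bar{\mathcal J}\rangle_{\rm 1PI}&=aI_1-aY\Sigma(0),\\ \langle J_L\bar J_L\rangle_{\rm 1PI}&=a\langle\Phi^\dagger\Phi\rangle+a^2\!\int_PbG-a^2Y^2\Sigma(0).\end{aligned}$$

Hence

$$(1-aY)^2\,\Sigma(0)=(4u+a)\langle\Phi^\dagger\Phi\rangle+a\big(\langle A^2\rangle-2I_1\big)+a^2\!\int_PbG-\langle J\bar J\rangle_{\rm 1PI}.\tag{7}$$

The condensates require the two-loop self-energies. Cancel scalar products against propagators, and use $\int_QQ_\mu/[Q^2(P-Q)^2]=P_\mu b/2$. The two-photon graphs of the scalar self-energy then give, in units of $a^2$:

- nested photons, excluding the insertion of $\nu$: $-4S-4P^2V$;
- two seagull vertices: $-2(d+1)S$;
- one seagull vertex: $9S+3P^2V+\frac92P^2b^2$;
- crossed photons: $-4S-P^2V-\frac32P^2b^2-P^4K$.

Adding the remaining graphs, and reducing the polarization tensor in the same way, we get

$$\begin{aligned}\Sigma_2={}&-8u^2S+a^2\big[-(2d+1)S-2P^2V+3P^2b^2-P^4K\big]\\&+\nu\big[2ab+2aP^2\dot b-(4u+a)I_2\big]+\Sigma_\Pi,\\ \Pi^{(1)}_{\mu\mu}={}&a\big[P^2b+2(d-1)I_1\big],\\ \Pi^{(2)}_{\mu\mu}={}&a^2\big[4(1-d)S+8P^2V-4P^2b^2-2P^4K\big]\\&+a\nu\big[4b-2P^2\dot b-2(d-1)I_2\big].\end{aligned}$$

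The term $\Sigma_\Pi$ contains the insertions of $\Pi^{(1)}$. Its slope in the squared spatial momentum is $a^2\Omega$. Its contribution to $\langle\Phi^\dagger\Phi\rangle$ is $-\frac14\partial_x\int_P(\Pi^{(1)}_{\mu\nu})^2/P^4$ at $x=0$, where $x$ is a squared mass in all scalar lines. With $D_Q=Q^2+x$,

$$\frac{(\Pi^{(1)}_{\mu\nu})^2}{a^2}=4(d-5)I_1^2+(8P^2+48x)I_1b-(P^2+4x)^2b^2+\int_{QR}\frac{4(Q-R)^4}{D_QD_{Q-P}D_RD_{R-P}} .$$

Inserting these self-energies in the propagators gives

$$\begin{aligned}\langle\Phi^\dagger\Phi\rangle={}&I_1-\nu I_2+\nu\big[(4u+a)I_2^2+\nu I_3-8as\big]+(8u^2+2da^2)X_1\\&+a^2\big[6X_2+4X_3+2(d-5)I_1I_2^2-8I_1s\big],\\ \langle A^2\rangle={}&(d+1)I_1-2(d-1)aI_1I_2+2a\nu\big[(d-1)I_2^2-s\big]\\&+a^2\big[4(d-1)X_1-3X_2+4X_4+8I_1s+4(d-5)I_1^2I_3\big],\\ \int_PbG={}&2aX_2-\nu s,\qquad Y=I_2+2as-\nu I_3 .\end{aligned}$$

The last term of (7) vanishes at two loops because $S(0)=0$. At three loops it is

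$$\begin{aligned}\langle J\bar J\rangle_{\rm 1PI}={}&\big[24u^2+2(d+1)a^2\big](2aX_2-\nu s)-4a^3\big[X_2+2(d-1)I_1s\big]\\&+\big[-80u^3+8au^2+8(3-2d)a^2u+(9-8d)a^3\big]X_2 .\end{aligned}$$

The first line contains the self-energy insertions. The second contains, in order, quartic rescattering, photon exchange, conversion of two scalars into two photons, and Compton scattering.

The pole of the propagator gives $M_B^2=\Sigma(0)/(1+\Sigma')+\frac23a\nu^2I_3$, with

$$\Sigma'=-2aI_2-\big[8u^2+(2d+1)a^2\big]S'+a^2(3I_2^2-2s+\Omega)+\tfrac43a\nu I_3 .$$

In terms of bare couplings, therefore,

$$\begin{aligned}M_B^2={}&\nu+\big[-16u^2+4(3-d)au+(d+2)a^2\big]I_1I_2\\&+\big[32u^3+8au^2+8da^2u+(6d-4)a^3\big]X_1\\&+\big[80u^3-56au^2+16da^2u+4(d-1)a^3\big]X_2+4a^2(4u+a)X_3+4a^3X_4\\&+\nu\Big\{\big[16u^2-8au+(2d+3)a^2\big]I_2^2+\big[24u^2-32au+(2d-3)a^2\big]s\\&\qquad+\big[8u^2+(2d+1)a^2\big]S'-a^2\Omega+\big(4u-\tfrac53a\big)\nu I_3\Big\}\\&+a^2I_1\Big\{\big[8(d-5)u-(6d+2)a\big]I_2^2+8\big[(d-1)a-4u\big]s+4(d-5)aI_1I_3\Big\}.\end{aligned}\tag{8}$$

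After renormalization of $a$ and $u$, the double poles cancel. The simple poles reproduce the ESQED counterterm $\Gamma_M/4\epsilon$, with $\Gamma_M$ given in (10) below. This holds for each of the four cubic monomials, to the accuracy of the $X_i$.

The counterterm must be evaluated with the $d$-dimensional couplings (3), so it also has a finite part. The finite three-loop contributions are:

| Source | $u^3$ | $au^2$ | $a^2u$ | $a^3$ |
|---|---|---|---|---|
| $X_1,\dots,X_4$ | −553.60 | 530.10 | −94.06 | 25.55 |
| Other terms, with coupling renormalization | 140.95 | −151.67 | −21.51 | −33.21 |
| Subtraction of $\Gamma_M/4\epsilon$ | 83.69 | −92.06 | 48.82 | −10.46 |
| Running from $\mu$ to $\Lambda_0$ | 0 | 0 | −77.05 | 12.84 |

Thus

$$\delta_3=-329.0\,u^3+286.4\,au^2-143.8\,a^2u-5.3\,a^3 .\tag{9}$$

Rounding of the $X_i$ affects the last digit.

Eq. (3.6) of Ref. [11] reproduces $\delta_2$ at $L_b=0$, $L_{3d}=-1$ in its notation. For the four coefficients in (9) it then gives $(-592.6,\,470.9,\,-249.3,\,-18.5)$. These differ from mine by $-3.295\times(80,-56,32,4)$.

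That vector is exactly the coefficient of $X_2$ in (8) at $d=3$, once $X_3=-X_2+\dots$ is eliminated with Eq. (10) of Ref. [6]. A shift in the finite part of $X_2$ thus accounts for all four differences, which is a strong check of (8). I use the value of $X_2$ from Ref. [14], as tabulated in Ref. [6].

### 3.3 Renormalization Group Equations and the Unit Operator

Without $\delta\mathcal L$, ESQED is superrenormalizable. Its couplings do not run, and the two-loop equations for the masses are exact [4,9]:

$$\begin{aligned}\frac{dM^2}{d\ln\Lambda}&=\Gamma_M=4g^2-8g\kappa+8\kappa^2+2h^2,\\ \frac{dm^2}{d\ln\Lambda}&=\Gamma_m=4h(h-g)+\tfrac16w^2,\qquad \frac{df_E}{d\ln\Lambda}=-2gM^2-\beta .\end{aligned}\tag{10}$$

By (4), $\Gamma_m=4ah_2+\dots$ and $\Gamma_M=\Gamma_2+\Gamma_3+\dots$, where

$$\Gamma_2=6a^2-8au+8u^2,\qquad \Gamma_3=64a^2u-\tfrac{32}3a^3 .\tag{11}$$

These expressions agree with the logarithms in Eqs. (3.6) and (3.7) of Ref. [11].

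The cubic polynomial $\beta$ is eight times the residue of the simple four-loop pole of the vacuum energy. For the Higgs doublet, set $g=g_1^2/4$ and $g'=3g_2^2/4$. Eqs. (24)–(26) of Ref. [6] then give

$$\begin{aligned}\beta_{\rm SM}={}&\big(\tfrac{11}2\pi^2-48\big)g^3+\big(\tfrac{57}4\pi^2-136\big)g^2g'+6(\pi^2-8)g^2\kappa\\&+(\pi^2-32)g\big(3\kappa^2+\tfrac12h^2\big)+\pi^2\big(12\kappa^3+3\kappa h^2+\tfrac43h^3\big)+\dots\end{aligned}$$

This has $N=2$ complex fields, and we need $N=1$. As shown in Section 4.1, only graphs that cannot be split at a scalar vertex contribute to $\beta$. Their flavour factors are $N$ for $gh^2$ and $h^3$, $N(N+1)$ for $g^2\kappa$, $g\kappa^2$ and $\kappa h^2$, and $N(N+1)(N+4)$ for $\kappa^3$.

The pure gauge term is $(y_1N+y_2N^2+y_3N^3)g^3$. The $N^3$ part is the ring $\frac13\int_p(\Pi/p^2)^3$ with $\Pi\to N\pi gp/4$, so $y_3=\pi^2/96$.

By Furry's theorem, the $N^2$ graphs have two photons joining the scalar loops and one inside a loop. Only that last photon can be replaced by a single SU(2) boson. In the graphs with one scalar loop, any of the three can. Hence

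$$2y_1+4y_2+8y_3=\tfrac{11}2\pi^2-48,\qquad 6y_1+4y_2=\tfrac{57}4\pi^2-136 .$$

The solution is $y_1=\frac{53}{24}\pi^2-22$ and $y_2=\frac14\pi^2-1$. Adding the $wh^2$ term from (17) below, and dropping $w^3$,

$$\begin{aligned}\beta={}&\big(\tfrac{79}{32}\pi^2-23\big)g^3+2(\pi^2-8)g^2\kappa+(\pi^2-32)g\big(\kappa^2+\tfrac14h^2\big)\\&+\pi^2\big(\tfrac{10}3\kappa^3+\kappa h^2+\tfrac23h^3+\tfrac18wh^2\big).\end{aligned}\tag{12}$$

With (4), $\beta=\beta_3+\beta_4+\dots$, where

$$\begin{aligned}\beta_3&=\big(\tfrac{325}{96}\pi^2-31\big)a^3+(3\pi^2-16)a^2u+(\pi^2-32)au^2+\tfrac{10}3\pi^2u^3,\\ \beta_4&=\tfrac13(34\pi^2-160)a^4+\big(\tfrac{80}3\pi^2-256\big)a^3u+36\pi^2a^2u^2 .\end{aligned}\tag{13}$$

## 4 Calculations in the Effective Theory

In Sections 4.1 and 4.2 the masses are general and $r=m/M$. I use the abbreviations

$$\ell=\ln\frac{\Lambda}{2M},\qquad \ell_+=\ell-\ln(1+r),\qquad t=2\ell+\tfrac12,\qquad q=4\kappa+hr .$$

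The coupling $w$ is needed only in $f_2$ and $\beta$.

### 4.1 Through Three Loops

Let $U$ be the sum of the vacuum graphs that cannot be split in two at a scalar quartic vertex, as in the expansion of Verschelde and Coppens [15]. Every other graph is a tree of such pieces. The pieces are joined by the quadratic form

$$\mathcal V=2\kappa\sigma^2+2h\sigma\tau+\tfrac12w\tau^2,\qquad \sigma=\frac{\partial U}{\partial M^2},\quad \tau=\frac{\partial U}{\partial m^2}.$$

Let indices on $U$ denote derivatives in $(M^2,m^2)$, and indices on $\mathcal V$ derivatives in $(\sigma,\tau)$. The trees with at most four pieces sum to

$$\sum_lf_l=U+\mathcal V+\tfrac12\mathcal V_iU_{ij}\mathcal V_j+\tfrac12\mathcal V_iU_{ij}\mathcal V_{jk}U_{kn}\mathcal V_n+\tfrac16U_{ijk}\mathcal V_i\mathcal V_j\mathcal V_k+\dots\tag{14}$$

This formula also holds after renormalization. Once the subdivergences of $U$ are subtracted, the only pole in its derivatives is a constant $g/2\epsilon$ in $\sigma$. Since $\mathcal V$ is quadratic, the $g\kappa$ and $gh$ mass counterterms cancel its effect, apart from a constant double pole. The simple four-loop pole, and hence $\beta$, comes from $U$ alone.

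The one- and two-loop terms of $U$ are given in Ref. [7]. The three-loop term follows from Appendix B:

$$\begin{aligned}U_1&=-\tfrac23M^3-\tfrac13m^3,\qquad U_2=gM^2\big(2\ell+\tfrac32\big),\\ U_3&=g^2M(4\ell+\omega)+8\kappa^2M\big(\ell+\tfrac32-\ln2\big)+2h^2(M+m)\big(\ell_++\tfrac32\big),\\ \omega&=\tfrac{97}{12}+\tfrac13\pi^2-\tfrac{22}3\ln2 .\end{aligned}\tag{15}$$

Equation (14) then gives $f_1=U_1$ and

$$\begin{aligned}f_2&=U_2+2\kappa M^2+hMm+\tfrac18wm^2,\\ f_3&=U_3-M\Big(gqt+\frac{q^2}4+\frac{h^2}{2r}\Big).\end{aligned}\tag{16}$$

### 4.2 Four Loops

Let $B_x(p)=p^{-1}\arctan(p/x)$ be the one-loop bubble whose two masses add up to $x$. Let $gC(p)$ be the order-$g$ correction to the correlator of $\phi^\dagger\phi$. Apart from a term in $w^3$, the graphs of $U_4$ with $\rho$ lines are

$$\int_p\Big[-gh^2B_{2m}C+4\kappa h^2B_{2m}B_{2M}^2+\tfrac83h^3B_{M+m}^3+\tfrac12wh^2B_{2M}B_{2m}^2\Big].\tag{17}$$

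Each product of three bubbles integrates to $\frac14\pi^2\ln\Lambda+\dots$. This reproduces the $\kappa h^2$ and $h^3$ terms of (12) and supplies the $wh^2$ term.

Differentiation with respect to $m$ makes all the integrals in (17) convergent, because $\partial_xB_x=-1/(p^2+x^2)$. It also removes the graphs without $\rho$ lines. The $r$-dependence of $U_4$ can therefore be calculated directly in three dimensions. Define

$$\begin{aligned}H_1(r)&=\frac{\pi^2}6-{\rm Li}_2\Big(\frac r{1+r}\Big),\\ H_2(r)&=\frac{\pi^2}6-2\,{\rm Li}_2\Big(\frac{1-r}2\Big)-\ln^2\frac{1+r}2,\qquad H_3(r)=\int_0^r\frac{H_2(x)}x\,dx .\end{aligned}$$

With $M=1$, Appendix B gives

$$\int_p\frac{B_2^2}{p^2+4r^2}=\frac{H_2}{4r},$$

$$R'(r)\equiv2\int_p\frac{C}{p^2+4r^2}=4H_1+\frac3{1+r}+\frac2{1-r^2}\ln\frac{1+r}2-\frac{H_2}{2r}.\tag{18}$$

Using $H_1'=-\ln(1+r)/[r(1+r)]$ and $H_2'=-4\ln[(1+r)/2]/(1-r^2)$, we find

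$$R=4rH_1+2\ln^2(1+r)+3\ln(1+r)-\tfrac12H_2-\tfrac12H_3 .$$

The dependence on $\Lambda$ is fixed by $\partial U_4/\partial\ln\Lambda=\beta-\gamma\,\partial U_2/\partial M^2$, with $\gamma=4g^2+8\kappa^2+2h^2$. Hence, up to a cubic polynomial in the couplings with constant coefficients,

$$U_4=-g\gamma\big(\ell^2+\tfrac12\ell\big)+\beta\ell+gh^2R-2\kappa h^2H_3-\tfrac23\pi^2h^3\ln(1+r).\tag{19}$$

Decoupling provides a check. For large $r$, $R=2\ln^2r+(7-\frac14\pi^2)\ln r+O(1)$. In this limit the $M$-dependence of the $gh^2$ term must be that of $U_2$ with $M^2$ shifted by the sunset, $-2h^2[\ln(\Lambda/2m)+\frac12]$. This requires the $gh^2$ coefficient of $\beta$ to be $\frac14\pi^2-8$, in agreement with (12).

Adding the trees in (14) gives

$$\begin{aligned}f_4={}&U_4-\frac q2\Big[g^2(4\ell+\omega-4)+8\kappa^2\big(\ell+\tfrac12-\ln2\big)+h^2(2\ell_++1)\Big]-\frac{h^3}r(2\ell_++1)\\&+2\kappa g^2t^2+2\kappa gqt-\frac{gq^2}2+\frac{gh^2t}r+\frac{\kappa q^2}2+\frac{h^2q}{2r}-\frac{q^3}{24}-\frac{h^3}{6r^3}.\end{aligned}\tag{20}$$

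At $\ell=0$, $g=h=a$ and $\kappa=u$, the $r$-dependent part of $f_4$ is

$$\begin{aligned}W(r)={}&4\ln2\;au^2r+a^2u\Big[4\ln(1+r)-2H_3-3r+\frac2r\Big]\\&+a^3\Big[R+\Big(r+\frac2r-\frac{2\pi^2}3\Big)\ln(1+r)-\frac{\omega-3}2\,r-\frac{r^2}2-\frac{r^3}{24}-\frac1{2r}-\frac1{6r^3}\Big].\end{aligned}\tag{21}$$

### 4.3 The Free Energy

Choose $\Lambda=2M_0$ in (1) and integrate (10). This gives

$$F=f_E(\Lambda_0)-\big[2gM^2(\Lambda_0)+\beta\big]L-g\Gamma_ML^2+\sum_lf_l .\tag{22}$$

The $f_l$ are evaluated at

$$\begin{aligned}M^2&=M_0^2+(\delta_2+\Gamma_2L)+(\delta_3+\Gamma_3L)+\dots,\\ m^2&=m_0^2+\eta+4ah_2L+\dots\end{aligned}\tag{23}$$

They contain $L$ only through these masses. Thus $f_5$ and $f_6$ first give logarithms at orders $e^9$ and $e^{10}$. The constant left open in (19) gives none.

It remains to expand in the shifts (4) and (23). Put $x=M^2$ and $y=m^2$, and return to $r=m_0/M_0$. At the leading values of the parameters,

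$$\begin{gathered}\partial_xf_1=-M_0,\qquad \partial_yf_1=-\frac{m_0}2,\qquad \partial_x^2f_1=-\frac1{2M_0},\\ \partial_yf_2=\frac a{2r},\qquad \partial_x^2f_2=-\frac{a(4+r)}{4M_0^2},\qquad \partial_x\partial_yf_2=\frac a{4rM_0^2},\\ \partial_\kappa\partial_xf_2=2,\qquad \partial_h\partial_xf_2=\frac r2 .\end{gathered}$$

The remaining derivatives are $\partial_xf_2=c_2$, $\partial_xf_3=c_3/(2M_0)$ and $\partial_xf_4=c_4/(2M_0^2)$, where

$$\begin{aligned}c_2&=2u+\tfrac12a(1+r),\\ c_3&=a^2\Big[\omega-3-2\ln(1+r)+2r+\frac{r^2}4-\frac1r\Big]+6au-8u^2\ln2,\\ c_4&=c_2\Gamma_2-\beta_3-rW'(r).\end{aligned}\tag{24}$$

The derivative $W'$ is taken at fixed $a$ and $u$. By (18) and $rH_3'=H_2$, it contains nothing beyond dilogarithms.

The logarithms through sixth order are

$$\begin{gathered}F_{4,1}=-2aM_0^2,\qquad F_{5,1}=-M_0\Gamma_2,\\ F_{6,2}=-a\Gamma_2,\qquad F_{6,1}=c_2\Gamma_2-2a\delta_2-\beta_3 .\end{gathered}\tag{25}$$

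The first agrees with Ref. [7]. The others follow from the results of Refs. [6,8–10], and I do not claim them as new.

The nonlogarithmic term at sixth order is

$$F_{6,0}=W(r)+\frac{ar\delta_2}2+\frac ar\Big(\frac\eta2+\frac{h_2}3\Big)+P_3(a,u),\tag{26}$$

where $P_3$ is an undetermined homogeneous cubic polynomial.

At seventh and eighth order we obtain the main result:

$$\boxed{\begin{aligned}F_{7,2}={}&-\frac{\Gamma_2^2}{4M_0},\\ F_{7,1}={}&\frac{\Gamma_2}{2M_0}(c_3-\delta_2)-M_0(\Gamma_3+2rah_2),\\ F_{8,2}={}&-a\Gamma_3-\frac{a(4+r)\Gamma_2^2}{8M_0^2},\\ F_{8,1}={}&-2(a\delta_3+g_3M_0^2)-\beta_4+c_2\Gamma_3+\frac{2a^2h_2}r+\Gamma_2\Big(4a^2+\frac{rh_2}2\Big)\\&+\frac{\Gamma_2}{4M_0^2}\Big[\frac{a\eta}r-(4+r)a\delta_2+2c_4\Big].\end{aligned}}\tag{27}$$

No higher power of $L$ occurs at these orders. The quantities on the right are given in (4)–(6), (9), (11), (13) and (24).

As an example, the two masses are equal for $\lambda=\frac32e^2$. The contribution of (27) to the free energy is then

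$$16\pi^2T^4\Big[a^{7/2}\big(-8.77L^2+10.07L\big)+a^4\big(-43.3L^2+43.6L\big)\Big].$$

Since $\delta\mathcal L$ does not contribute for $n-2k\le5$, Eq. (22) also gives all such terms, at every order. Count $L$ as $e^{-2}$ and put $\mathcal M^2=M_0^2+\Gamma_2L$. Up to terms with $n-2k\ge6$,

$$\begin{aligned}F={}&f_E(\Lambda_0)-\big[2a(M_0^2+\delta_2)+\beta_3\big]L-a(\Gamma_2+\Gamma_3)L^2\\&+f_1+f_2+f_3-\mathcal M(\delta_2+\Gamma_3L)-\tfrac12m_0(\eta+4ah_2L).\end{aligned}\tag{28}$$

Here $f_1,f_2,f_3$ are taken at $M=\mathcal M$, $m=m_0$, $\Lambda=2M_0$, $g=h=a$, $\kappa=u$ and $w=0$.

Beyond eighth order, (28) fixes the two highest powers of $L$ at each odd order and the highest power at each even order. For $k\ge3$ the leading coefficients are

$$F_{2k+3,k}=-\frac23\binom{3/2}{k}\frac{\Gamma_2^k}{M_0^{2k-3}},\qquad F_{2k+4,k}=\frac{a\,\Gamma_2^k}{M_0^{2k-2}}\bigg[\frac{(-1)^{k+1}}{k(k-1)}+r\binom{1/2}{k}\bigg].$$

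## 5 Concluding Remarks

Equations (25) and (27) give all logarithms of the coupling in the free energy of SQED through order $e^8$. Equation (26) gives the entire nonpolynomial part of the remaining sixth-order term.

Two features have no counterpart in the one-field scalar theory of Ref. [3]. First, the Debye mass parameter starts to run at order $e^6$, because $h$ differs from $g$ at next-to-leading order. This contributes to $e^7\ln e$. Second, the running of $M^2$ changes the ratio of the two masses. The finite four-loop function $W$ therefore enters the coefficient of $e^8\ln e$.

Fixing $P_3$ requires the four-loop sum-integrals of SQED and the constant in (19). The numerical methods of Refs. [5,6] may be suitable for this. The nonlogarithmic $e^7$ term further requires the five-loop vacuum graphs of ESQED.

## Appendix A. Sum-integrals

Let $I_n=\int_PP^{-2n}$. At the scale $\mu$ and in the units of Section 2,

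$$\begin{aligned}I_1&=\tfrac1{12}\big(1+4.8157\,\epsilon+14.187\,\epsilon^2+\dots\big),\\ I_2&=\frac1\epsilon+2.0923\,\epsilon+\dots,\qquad I_3=2\zeta(3)+\dots\end{aligned}$$

The momentum-dependent functions are

$$\begin{gathered}b=\int_Q\frac1{Q^2(P-Q)^2},\qquad \dot b=\int_Q\frac1{Q^4(P-Q)^2},\qquad S=\int_Q\frac{b(Q)}{(P-Q)^2},\\ V=\int_Q\frac{b(Q)}{Q^2(P-Q)^2},\qquad K=\int_{QR}\frac1{Q^2R^2(P-Q)^2(P-R)^2(Q-R)^2}.\end{gathered}$$

For static momentum, $b=I_2-\frac13p^2I_3+\dots$ and $S=p^2S'+\dots$.

Two-loop vacuum sum-integrals factorize [16]. With $n_d=(d-2)(d-5)(d-7)$, the ones needed are $S(0)=0$ and

$$\begin{gathered}s\equiv\int_P\frac b{P^4}=-\frac{I_2^2}{(d-2)(d-5)},\qquad \int_{PQ}\frac{p_0^2}{P^6Q^2(P-Q)^2}=\frac{(d-4)^2}{n_d}I_2^2,\\ \int_{PQ}\frac{q_0^2}{P^6Q^2(P-Q)^2}=\frac{(d-3)(d-4)}{2n_d}I_2^2+\frac{d-4}{d-7}I_1I_3 .\end{gathered}$$

They give

$$\begin{aligned}S'&=-\frac{3(d-3)(d-4)}{d\,n_d}I_2^2=-\frac1{4\epsilon}-\frac{19}{24}+\dots,\\ \Omega&\equiv\frac4{d\,a}\int_P\frac{\Pi^{(1)}_{ii}}{P^6}=\frac{4(d^2-7d+15)}{d\,n_d}I_2^2+4I_1I_3+O(\epsilon).\end{aligned}$$

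For the three-loop sum-integrals, put $\mathcal N=(Q-R)^4/[Q^2R^2(P-Q)^2(P-R)^2]$. Then

$$\begin{aligned}X_1&=\int_P\frac S{P^4}=\frac1{8\epsilon^2}+\frac{0.706}\epsilon+4.690,\\ X_2&=\int_P\frac{b^2}{P^2}=\int_P\frac V{P^2}=\int_PK=-\frac1{4\epsilon^2}-\frac{1.037}\epsilon-8.796,\\ X_3&=\int_{PQR}\frac{\mathcal N}{P^4Q^2}=\frac5{12\epsilon^2}+\frac{1.979}\epsilon+12.106,\\ X_4&=\int_{PQR}\frac{\mathcal N}{P^6}=-\frac5{36\epsilon^2}-\frac{0.664}\epsilon-4.499 .\end{aligned}$$

These are the entries $B_3,B_1,B_4,B_5$ of Table 1 in Ref. [6], moved to our scale and divided by $I_1$. The last digit is subject to the rounding of that table.

## Appendix B. Integrals in Three Dimensions

For rotationally invariant integrands in $d=3$, $\int_p=\frac2\pi\int_0^\infty p^2dp$. Set $M=1$ and $D_k=k^2+1$.

**Three loops.** After subtraction of its subdivergences, the basketball integral with total mass $m_t$ is $-m_t[\ln(\Lambda/m_t)+\frac32]$ [17]. Its coefficients in $U_3$ are $-2\kappa^2$ and $-h^2$.

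For the gauge graphs, let $\mathcal P$ be the product of the tadpole and the sunset with masses $(1,1,0)$. Let $\mathcal T$ be the tetrahedron with two opposite massless edges. The known integrals [1,17] are

$$\begin{aligned}\mathcal B_1&=\int_pB_1^2=-\frac1{2\epsilon}-4-3\ell,&\qquad \mathcal B_2&=\int_pB_2^2=-\frac1\epsilon-8-6\ell+4\ln2,\\ \mathcal P&=-\frac1{4\epsilon}-1-\frac32\ell,& \mathcal T&=\frac{1-\ln2}4,\\ \mathcal E&=\int_p\frac{B_1^2}{D_p}=\frac{\pi^2}{12},& \mathcal C&=\int_p\frac{B_2^2}{p^2}=\ln2 .\end{aligned}$$

Two more are elementary:

$$\mathcal R_1=\int_p\frac{(4B_1-1)^2}{D_p^2}=\frac{2\pi^2}3-\frac{11}2,\qquad \mathcal R_2=\int_p\frac{(4B_2-2)^2}{p^4}=\frac43(1-\ln2).$$

Cancelling numerators against propagators gives, in units of $g^2$:

- the crossed-photon graph and the two seagull graphs: $(4-d)\mathcal B_1-\frac34\mathcal B_2-4\mathcal C-4\mathcal T$;
- two scalar self-energy insertions: $-2\mathcal B_1+8\mathcal E+2\mathcal P-\frac12\mathcal R_1$;
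- two photon self-energy insertions: $-[\mathcal B_2+8\mathcal C+4(d-2)\mathcal P+\mathcal R_2]/[4(d-1)]$.

Their sum is $1/\epsilon+6\ell+\omega+2$. The mass counterterm adds $-1/\epsilon-2\ell-2$, which gives (15).

**Four loops.** Define

$$V_{ij}(p)=\int_k\frac{B_1(k)}{D_k^iD_{k+p}^j},\qquad \dot B=\frac1{2(p^2+4)},$$

and let $\mathcal K$ be the two-loop kite with a massless central line. In $C$, the self-energy insertions give $4V_{11}-8V_{21}+2\dot B$. Photon exchange gives $4V_{11}-B_2^2-(4+2p^2)\mathcal K$. Hence

$$C=8V_{11}-8V_{21}+2\dot B-B_2^2-(4+2p^2)\mathcal K .$$

The triangle rule [18] in $d=3$ gives $\mathcal K=2(V_{12}-B_2\dot B)$. We also have $\int_p\mathcal K=\mathcal C=\ln2$.

Write $\langle X\rangle=\int_pX/(p^2+4r^2)$ and $z=1/(1+r)$. All the averages follow from

$$B_x(p)=\int_x^\infty\frac{dv}{p^2+v^2},\qquad \int_p\frac{B_x}{(p^2+c^2)(p^2+v^2)}=\frac1{v^2-c^2}\ln\frac{x+v}{x+c},$$

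together with the derivative of the second formula in $c^2$. In $\langle V_{ij}\rangle$ the $p$ integral is done first. The results are

$$\begin{aligned}\langle V_{11}\rangle&=-\frac12\int_0^z\frac{\ln x}{1-x}\,dx=\frac{H_1}2,\\ 8\langle V_{21}\rangle&=\int_0^z\Big[\frac1{1-x}+\frac{x^2\ln x}{(1-x)^2}\Big]dx=2H_1-z+z\ln z+\frac{z\ln z}{1-z},\\ \langle B_2^2\rangle&=\int_2^\infty\frac{dv}{v^2-4r^2}\ln\frac{2+v}{2+2r}=\frac{H_2}{4r},\\ \langle\mathcal K\rangle&=\frac{z^2}4\Big[\frac{\ln2z}{1-2z}-\frac{\ln z}{1-z}\Big],\qquad \langle\dot B\rangle=\frac z4 .\end{aligned}$$

Finally, $\langle(4+2p^2)\mathcal K\rangle=2\ln2+(4-8r^2)\langle\mathcal K\rangle$. Adding the terms gives

$$\langle C\rangle=2H_1+\frac32z+\frac{z^2\ln2z}{1-2z}-\frac{H_2}{4r},$$

which is (18). As a check, its slope at $r=0$ must be $-2C(0)$, and $gC(0)=-\partial^2U_2/\partial(M^2)^2=g$. The expression above has slope $-2$, as required.
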